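\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\bO{\mathbb{O}}
\newcommand\cA{\mathcal{A}}
\newcommand\cG{\mathcal{G}}
\newcommand\cH{\mathcal{H}}
\newcommand\cK{\mathcal{K}}
\newcommand\cN{\mathcal{N}}
\newcommand\cO{\mathcal{O}}
\newcommand\cS{\mathcal{S}}
\newcommand\cT{\mathcal{T}}
\newcommand\gr{\mathrm{gr}}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\ind{\mathrm{ind}}
\newcommand\Res{\mathrm{Res}}
\newcommand\row{\mathrm{row}}
\newcommand\SL{\mathrm{SL}}
\newcommand\Th{\mathrm{Th}}
\newcommand\RG{\mathbf{R}\Gamma}

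\begin{document}

\title[Hodge structures on relative Malcev homotopy types]{Mixed Hodge
structures on relative Malcev homotopy types: a short proof of existence and
splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Pridham's theorem that real relative Malcev homotopy
types of complex varieties carry mixed Hodge or mixed twistor structures, which
split canonically over $\R[x]$ with the Gysin algebra as graded object. The
varieties may be open and singular, with any unitary monodromy at the boundary.
Purity comes from a Birkhoff factorisation and Serre duality, a strict model
from an adjoint functor, and the splitting from an elementary modification of
bundles on the projective line.
\end{abstract}

\maketitle

\section*{Introduction}

This paper reproves the main theorem of Pridham's memoir \cite{Pri2}, in its
full generality, by a much shorter route.

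Mixed Hodge structures (MHS) on rational homotopy groups are due to Morgan
\cite{Mor} for smooth varieties, and to Hain \cite{Hai1} and Navarro Aznar
\cite{Nav} in general. For compact K\"ahler manifolds, \cite{DGMS} shows that
the real homotopy type depends only on the cohomology ring. In \cite{Hai2}, Hain
brought in local coefficients, by completing the fundamental group relative to a
reductive representation $\rho\colon\pi_1(Y,y)\to R(\R)$.

Pridham's theorem concerns the whole homotopy type relative to $\rho$. Let
$j\colon Y\to X$ be a normal crossings compactification, suppose that $\rho$ has
unitary local monodromy, and let $\bO$ be the local system with fibre the ring
$O(R)$ of functions on $R$. The theorem says that the homotopy type carries a
mixed twistor structure (MTS), which is a MHS when $\rho$ comes from variations
of Hodge structure. Its weight-graded object is the Gysin algebra
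\[
 \cG=\Bigl(\bigoplus_{a,b}H^a(X,R^bj_*\bO)[-a-b],\ d_2\Bigr).
\]
The structure splits canonically over $\cS=\R[x]$, filtered by the powers of
$x-i$, and is determined by $\cG$ and a monodromy operator. The homotopy groups
inherit all of this, and simplicial resolutions extend it to singular varieties.
These are \cite[Theorems 12.16, 12.19, 12.21, 12.22 and Corollaries 14.19,
14.30]{Pri2}; here they are Theorem \ref{main} and Corollary \ref{groups}.

The proof in \cite{Pri2} has three stages. Purity is obtained by adapting
Timmerscheidt's $L^2$ Poincar\'e and Dolbeault lemmas to harmonic bundles, in
holomorphic families. The resulting object is made strict by means of model
categories, simplicial categories and Andr\'e--Quillen obstruction theory. It is
then split using an equivalence of categories, established by comparing
$\mathrm{Ext}$ groups. We use none of these tools, and no result of \cite{Pri2}.
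The one deep input we share with it is the existence of pluriharmonic metrics
(Lemma \ref{exist}). In particular, we prove the required Hodge theory of
cohomology groups rather than quoting it.

We know of no other proof in this generality, but parts of ours have close
precedents. For constant coefficients, strict multiplicative forms of
Beilinson's theorem \cite{Bei} were obtained from minimal models in \cite{CG},
from $\infty$-categories in \cite{Dre,CH}, and from homotopy transfer in
\cite{Mag}. Closest is \cite[\S A.2]{Pri3}, which uses the regular
representation of the Tannaka group of MHS. Our strictification is that idea
recast as an adjoint functor, and it includes twistor structures. That a MTS
splits functorially away from any one point of $\mathbb P^1$ is recorded in
\cite[Corollary 4.5]{Bak}. We let the point move, following the description of
MHS by bundles trivial on lines, due to Penacchio and Kapranov \cite{Kap}. The
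main new step is the treatment of the boundary. It applies the loop group method
of \cite{DPW} at the points of the divisor, and then lets Serre duality do the
work of the $L^2$ lemmas.

\subsection*{Structure of the paper}

Section \ref{splitsn} splits every MHS or MTS, compatibly with tensor products
(Proposition \ref{split}). It is thus enough to model the homotopy type by an
algebra whose terms are ind-MHS or ind-MTS, and Section \ref{strictsn} produces
such a model from any multiplicative mixed complex (Theorem \ref{strict}).
Section \ref{unitsn} constructs the mixed complex of a local system with unitary
local monodromy. The main theorem follows in Section \ref{mainsn}. Section
\ref{varsn} adds the variation with the basepoint, for compact K\"ahler
manifolds as in \cite[\S 8]{Pri2}. We do not revisit the other topics of the
memoir, such as Archimedean cohomology.

\subsection*{Notation}

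Let $P=\mathbb P^1_\R$, with homogeneous co-ordinates $u,v$ and cone
$C^*=\mathbb A^2-\{0\}$. Put $\lambda=(u+iv)/(u-iv)$, so that conjugation is
$\lambda\mapsto1/\bar\lambda$ and the circle group $S^1$ acts by rotations. CDGA
stands for commutative differential graded algebra, and $\tau$ for the
filtration by good truncations. \emph{Monoidal} means lax symmetric monoidal;
such functors preserve commutative algebras.

For maps of complexes $A\to C\leftarrow B$, let $A\times^h_CB$ consist of the
triples $(a,\gamma,b)$ with $\gamma\in C\otimes\R[t,dt]$ a path from the image
of $a$ to that of $b$. This is monoidal and has a Mayer--Vietoris sequence. The
Thom--Sullivan functor $\Th$ on cosimplicial complexes is exact, monoidal and
naturally quasi-isomorphic to the total complex. We write $\RG(X,-)$ for $\Th$
of the global sections of the Godement resolution, which is exact, monoidal and
natural in $X$; see \cite{Nav}.

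\section{Canonical splittings}\label{splitsn}

\begin{definition}
A MTS is a vector bundle $E$ on $P$ with a finite increasing filtration $W$,
such that $\gr^W_nE$ is a sum of copies of $\cO(n)$. Its underlying vector space
is the fibre at $\lambda=1$. By the Rees construction, a real MHS is the same as
an $S^1$-equivariant MTS \cite[\S\S1--2]{Sim2}.
\end{definition}

Let $\cT$ be the category of MTS (the \emph{twistor case}) or of MHS (the
\emph{Hodge case}, in which all morphisms are understood to be equivariant). It
is abelian, and $W_n$, $\gr^W$ and the fibres are exact functors
\cite[\S1]{Sim2}. Call an object \emph{split} if it is a sum of pure ones. Split
objects are representations of $\mathbb G_m$ in the twistor case, and of the
Deligne torus in the Hodge case.

Give $\SL_2$ the co-ordinates
$\left(\begin{smallmatrix}u&v\\x&y\end{smallmatrix}\right)$, and let
$\row_1\colon\SL_2\to C^*$ be the first row. The two rows identify
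$\SL_2/\mathbb G_m$ with the complement in $P\times P$ of the diagonal $\Delta$,
whose equation is $\delta:=uy-vx=0$. The fibre over $\lambda=1$ has ring of
functions $\cS=\R[x]$. If $\mu=(x+iy)/(x-iy)$, then the $S^1$-invariant function
extending $x-i$ is $2i\lambda/(\mu-\lambda)$, which has a simple zero along
$\lambda=0$. So the Hodge filtration on $\cS\otimes\C$ is given by the powers of
$x-i$.

\begin{proposition}\label{split}
For $E\in\cT$ there is a canonical equivariant isomorphism
\[
 \phi\colon\row_1^*E\longrightarrow\gr^WE\otimes O(\SL_2).
\]
It is natural, compatible with tensor products, filtered, and the identity on
$\gr^W$.
\end{proposition}

\begin{proof}
Pull $E$ back to $P\times P$ along the first projection, and set
\[
 \tilde E:=\sum_n(W_nE)(-n\Delta).
\]
Splitting $W$ locally shows that $\tilde E$ is a vector bundle with graded
pieces $(\gr^W_nE)(-n\Delta)$, and that $E\mapsto\tilde E$ preserves tensor
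products. The graded pieces are trivial on each line $P\times\{q\}$, hence so is
$\tilde E$. Therefore $\tilde E$ is the pullback of $\tilde E|_\Delta$ along the
second projection. Since $\delta^nW_{n-1}E\subset\delta\tilde E$, we have
\[
 \tilde E|_\Delta=\bigoplus_n(\gr^W_nE)(-n\Delta)|_\Delta
 =\widetilde{\gr^WE}\,|_\Delta .
\]
This identification thus extends uniquely to
$\tilde E\cong\widetilde{\gr^WE}$. Restricting to the complement of $\Delta$
gives $\phi$. Uniqueness makes it natural, equivariant and compatible with
tensor products. Naturality for $E\leftarrow W_nE\to\gr^W_nE$ gives the last two
assertions.
\end{proof}

The vector field $N=u\partial_x+v\partial_y$ generates the $\mathbb G_a$-action
on $\SL_2$ with quotient $C^*$. Writing $\phi N\phi^{-1}=N+\beta$, we therefore
recover $E$ on $C^*$ as $\ker(N+\beta)$. The linear map $\beta$ is the
\emph{monodromy operator}. The next lemma is the normalisation by which
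\cite[\S13]{Pri2} singles out its splitting, so the two splittings agree.

\begin{lemma}\label{beta}
The component of $\beta$ lowering weights by $n$ has coefficients in $\R[x,y]$,
homogeneous of degree $n-2$.
\end{lemma}

\begin{proof}
Work on $C^*\times C^*$. As $N\delta=0$, the operator $N$ preserves $\tilde E$,
and $\phi$ commutes with it modulo $\delta$. So the coefficients have the form
$\delta^{1-n}f$, with $f$ regular and hence polynomial. They have bidegree
$(1-n,-1)$, because $N$ has bidegree $(1,-1)$. Thus $f$ has bidegree $(0,n-2)$.
\end{proof}

\section{Strictification}\label{strictsn}

Let $O_0$ and $O_{01}$ be the rings of holomorphic functions of $\lambda\in\C$
and $\lambda\in\C^\times$, and let $O_1\subset O_{01}$ consist of those which
are real on the unit circle. In the Hodge case, take (Laurent) polynomials
instead, and require modules to carry algebraic $S^1$-actions.

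A \emph{triple} is a diagram $L_0\to L_{01}\leftarrow L_1$ of modules over
$O_0\to O_{01}\leftarrow O_1$. By gluing a bundle on $\C$ to its conjugate and
applying GAGA, we identify vector bundles on $P$ with the triples of finitely
generated projective modules whose two arrows become isomorphisms over $O_{01}$.
Such triples are closed under extensions. In this way $\cT$ is a full tensor
subcategory of the category of filtered triples.

\begin{definition}
A \emph{mixed complex} is a complex $K$ of triples with an exhaustive filtration
$0=W_{-1}\subset W_0\subset\cdots$, such that $H^a(\gr^W_wK)$ is a pure object
of $\cT$ of weight $w$, which for each $a$ vanishes when $w\gg0$.
\end{definition}

\begin{lemma}\label{degen}
In a mixed complex the maps $H^a(W_wK)\to H^aK$ are injective, and they make
$H^aK$ an object of $\cT$.
\end{lemma}

\begin{proof}
This is the argument of Deligne and Simpson \cite[\S5]{Sim2}. By induction on
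$w$, the target of the connecting map $H^a(\gr^W_wK)\to H^{a+1}(W_{w-1}K)$ is an
iterated extension of bundles $\cO(m)$ with $m<w$. So the map is zero.
\end{proof}

For a filtered triple $L$, the functor $E\mapsto\Hom(E,L)$ on $\cT$ is left
exact, so it is represented by an ind-object $Q(L)$. Thus $Q$ is right adjoint
to the tensor functor from $\ind(\cT)$ to filtered triples. It follows formally
that $Q$ and the counit $Q(L)\to L$ are monoidal, and that
$Q(L\otimes U)=Q(L)\otimes U$ for $U\in\cT$.

\begin{definition}
For a mixed complex $K$, put $K'_{01}=K_{01}\otimes\R[t,dt]$. For $i=0,1$, let
$K'_i$ consist of the pairs $(a,\gamma)\in K_i\times K'_{01}$ such that
$\gamma(i)$ is the image of $a$. Set $M(K):=Q(K')$.
\end{definition}

\begin{theorem}\label{strict}
The functor $M$ is monoidal, $W_{-1}M(K)=0$, and the monoidal transformations
$M(K)\to K'\leftarrow K$ are filtered quasi-isomorphisms.
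\end{theorem}

\begin{proof}
The first claim is clear, and the second holds because $\Hom(E,K')=0$ when $E$
has negative weights. The inclusion $K\to K'$ of constant paths is a filtered
homotopy equivalence in each component.

Write $M=M(K)$ and $H^a=H^aK$. For $E\in\cT$, we have
\[
 \Hom(E,M)=\Hom(E,K')=\Hom(E_0,K_0)\times^h_{\Hom(E_{01},K_{01})}\Hom(E_1,K_1),
\]
where all maps are filtered. Each component $E_i$ is the sum of its graded
pieces, which are projective, so $H^a\Hom(E_i,K_i)=\Hom(E_i,H^a_i)$ by Lemma
\ref{degen}. Mayer--Vietoris gives a natural exact sequence
\begin{equation}\label{MV}
 0\to C(E,H^{a-1})\to H^a\Hom(E,M)\to\Hom(E,H^a)\to0,
\end{equation}
where $C(E,H)$ is the quotient of $\Hom(E_{01},H_{01})$ by
$\Hom(E_0,H_0)+\Hom(E_1,H_1)$.

Every $c\in C(E,H)$ is killed by some epimorphism $p\colon\hat E\to E$ in $\cT$.
Indeed, let $\hat E$ be $H\oplus E$, with the arrow $\hat E_0\to\hat E_{01}$
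changed to $(h,e)\mapsto(h+ce,e)$. Its graded pieces are extensions of pure
objects of equal weight, so are pure. The projections $\hat E_0\to H_0$ and
$\hat E_1\to H_1$ differ over $O_{01}$ by $c\circ p$.

Taking $E=H^a$ in \eqref{MV} shows that $H^aM\to H^a$ is surjective. If
$E\in\cT$ is a subobject of the cocycles of $M^a$ mapping to zero in $H^a$, then
its class lies in $C(E,H^{a-1})$. It is killed by an epimorphism, so
$E\subset dM^{a-1}$. Hence $H^aM\to H^a$ is an isomorphism in $\ind(\cT)$. By
exactness of $W_w$ and Lemma \ref{degen}, $M\to K'$ is a filtered
quasi-isomorphism.
\end{proof}

\begin{corollary}\label{zigzag}
Suppose that two complexes of split ind-objects are joined by a chain of
filtered quasi-isomorphisms of mixed complexes. Then they are joined by a chain
of quasi-isomorphisms of complexes of split ind-objects, which depends naturally
and monoidally on the given one.
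\end{corollary}

\begin{proof}
Apply $M$ to the chain. At each end $E$, attach the quasi-isomorphism
$E\to M(E)$ adjoint to $E\to E'$. Then apply $\gr^W$.
\end{proof}

\section{Unitary monodromy}\label{unitsn}

In this section, $X$ is a compact K\"ahler manifold of dimension $n$, and
$j\colon Y\to X$ is the complement of a divisor $D$ which locally has normal
crossings. A map of such pairs is a holomorphic map $X'\to X$ taking $Y'$ into
$Y$. Local statements refer to a small polydisc $U$ centred at a point of $X$,
in which $D=\{z_1\cdots z_k=0\}$.

\subsection{Harmonic local systems}

A metric $h$ on a real local system $V$ decomposes the flat connection as
$d=\partial+\bar\partial+\theta+\bar\theta$, where $\partial+\bar\partial$
preserves $h$ and $\vartheta=\theta+\bar\theta$ is symmetric. The metric is
\emph{pluriharmonic} if $(\bar\partial+\theta)^2=0$.

\begin{definition}
Call $V$ \emph{harmonic} if it has a pluriharmonic metric $h$ which, near each
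point of $X$, is mutually bounded with a flat metric $h_0$.
\end{definition}

Write $h=h_0(H\cdot,\cdot)$, so that $\vartheta=-\frac12H^{-1}dH$. On a complex
curve with conformal co-ordinates $s,t$, the metric is a harmonic map to a space
of non-positive curvature. Thus $H$ satisfies
\begin{equation}\label{harm}
 H_{ss}+H_{tt}=H_sH^{-1}H_s+H_tH^{-1}H_t,
\end{equation}
as does $H^{-1}$, and the energy density $e=|\vartheta|^2$ is subharmonic
\cite{ES}. For a flat section $v$, \eqref{harm} says that $|v|^2$ has Laplacian
$4|\vartheta v|^2$. So $|v|^2$ is plurisubharmonic, and by Cauchy--Schwarz so is
$\log|v|^2$.

\begin{lemma}\label{funct}
Flat maps between harmonic local systems commute with $\vartheta$, which is
therefore independent of $h$. Harmonic local systems are closed under sums,
summands, tensor products, duals and pullback along maps of pairs.
\end{lemma}

\begin{proof}
For a flat map $f$, the function $|f|^2$ is bounded and plurisubharmonic. It
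extends to $X$, so is locally constant, and then $[\vartheta,f]=0$. Applied to
projectors, this deals with summands. The rest is clear.
\end{proof}

\begin{lemma}\label{exist}
A local system $V$ is harmonic in each of the following cases:
\begin{enumerate}
\item $V$ extends to a semisimple local system on $X$;
\item $X$ is projective, and $V$ is semisimple with unitary local monodromy;
\item $V$ is a polarised variation of Hodge structure with unitary local
monodromy. Here the Hodge metric can be taken for $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Case (1) is Corlette's theorem \cite{Cor}. In case (2), the theorem of Jost--Zuo
and Mochizuki (\cite[Theorem 1.1]{Moc}; see also \cite[\S2.1]{Bak}) gives a
pluriharmonic metric on $V\otimes\C$ adapted to Deligne's extension. For unitary
local monodromy, this means that $H^{\pm1}=O(\prod_{i\le k}|z_i|^{-\epsilon})$
for all $\epsilon>0$. In case (3), such a bound holds on each punctured
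co-ordinate disc, because period maps decrease distances \cite[\S3]{Sch}. In
both cases the subharmonic functions $\log\mathrm{tr}\,H^{\pm1}$ therefore obey
the maximum principle on these discs. Applying it to one variable at a time
bounds them by their values on a compact torus. In case (2), pass to the summand
$V$ of $V\otimes\C$.
\end{proof}

From now on $V$ is harmonic. Let $\cA_0$ and $\cA_{01}$ be the direct images on
$X$ of the smooth $V\otimes\C$-valued forms on $Y$ depending holomorphically on
$\lambda\in\C$ and on $\lambda\in\C^\times$. Give them the differential
\[
 d_\lambda=\lambda(\partial+\bar\theta)+(\bar\partial+\theta).
\]
On $\cA_{01}$ it commutes with the involution
$(\sigma\alpha)(\lambda)=\lambda^{\deg\alpha}\,\overline{\alpha(1/\bar\lambda)}$,
whose fixed part we call $\cA_1$. In degree $a$, this formula is also the real
structure of $\cO(a)$. Dividing $(p,q)$-forms by $\lambda^p$ turns $d_\lambda$
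into the flat connection
\[
 \nabla_\lambda=d+\omega,\qquad
 \omega=(\lambda^{-1}-1)\theta+(\lambda-1)\bar\theta,
\]
and removes the factor $\lambda^{\deg\alpha}$ from $\sigma$. So $\cA_{01}$
represents $Rj_*\mathbb V$, where $\mathbb V=\ker\nabla_\lambda$ is a local
system of free $O_{01}$-modules with $\mathbb V/(\lambda-1)=V\otimes\C$.

\subsection{A normal form at the divisor}

We begin with a version of Morrey's energy decay argument.

\begin{lemma}\label{decay}
After shrinking $U$, there is an $\epsilon>0$ such that
$dH(z_i\partial_{z_i})=O(|z_i|^\epsilon)$ for $i\le k$, and
$dH(\partial_{z_i})=O(1)$ for $i>k$.
\end{lemma}

\begin{proof}
Restrict to a disc in the $z_i$-direction, with $z_i=e^{-t+\sqrt{-1}s}$ if
$i\le k$. All constants will be uniform in the other variables. Since $e$ is
subharmonic and comparable to $|dH|^2$, it suffices to bound its local
integrals. For a flat positive $G$ with the same bounds as $H$, the function
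$F=\mathrm{tr}(G^{-1}H+GH^{-1})$ is bounded, and
\[
 F_{ss}+F_{tt}\ge ce,\qquad |F_t|\le C|H-G|\,|H_t|,
\]
the first by \eqref{harm}. Taking $G=1$ and integrating against a cut-off
function bounds $e$, which settles the case $i>k$.

For $i\le k$, the integral $\int F\,ds$ over a circle is a bounded convex
function of $t$, so its derivative tends to $0$. Hence
\[
 I(t):=\int_t^\infty\!\!\int e\,ds\,dt\le C\int|H-G|\,|H_t|\,ds .
\]
Given $t$, take $G$ to be the mean of $H(s,t)$ over $s\in\R$ in a flat frame.
This is the projection of $H(\cdot,t)$ to the flat sections, so Fourier
expansion gives $\|H-G\|_{L^2}\le C\|H_s\|_{L^2}$. Thus $I\le C\int e\,ds=-CI'$,
and $I$ decays exponentially.
\end{proof}

Let $\nu\colon D^{(b)}\to X$ be the normalisation of the $b$-fold locus of $D$.
It is compact K\"ahler, and locally the disjoint union of the
$D_I=\{z_i=0:i\in I\}$ for $I\subset\{1,\dots,k\}$ with $|I|=b$. The deeper
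strata form a normal crossings divisor in it. On their complement, let $V_b$ be
the local system $\nu^{-1}j_*V$, twisted by the sign character for permutations
of $I$.

By Lemma \ref{decay}, the restrictions of $H$ to slices parallel to $D_I$
converge uniformly as $z_I\to0$, and the limit commutes with the monodromy
around $z_i=0$ for $i\in I$. Uniformly convergent harmonic maps converge
smoothly, so the limit is pluriharmonic. The monodromy invariants form an
orthogonal summand for it. Therefore \emph{$V_b$ is harmonic}.

\begin{proposition}\label{gauge}
After shrinking $U$, there are smooth automorphisms $\Phi$ and $g$ of
$V\otimes\C$ on $U-D$, holomorphic in $\lambda\in\C^\times$ and $\lambda\in\C$
respectively, such that
\[
 \Phi^{-1}\nabla_\lambda\Phi=d,\qquad
 g^{-1}d_\lambda g=\lambda d^{1,0}+d^{0,1}+d\gamma ,
\]
where $\gamma$ is a bounded endomorphism, independent of $\lambda$, with
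$d^{0,1}\gamma=0$. Both $\Phi^{\pm1}$ and $g^{\pm1}$ are bounded, locally
uniformly in $\lambda$, and $\Phi$ is real for $|\lambda|=1$. They have limits
on each $D_I$, which restrict to the corresponding automorphisms for $V_b$.
\end{proposition}

\begin{proof}
Trivialise $V$ along rays using $d$. Parallel transport for $\nabla_\lambda$
from $rz$ to $z$ intertwines $d+r^*\omega$ with $d+\omega$. By Lemma
\ref{decay}, $\omega$ is integrable along rays, and $r^*\omega\to0$ as $r\to0$.
So these transports converge to a solution $\Phi=1+O(|z|^\epsilon)$ of
$d\Phi=-\omega\Phi$. This equation and Lemma \ref{decay} show that $\Phi$ has a
limit on $D_I$, which commutes with the monodromy around $z_i=0$ for $i\in I$
and solves the same equation there.

On a small polydisc, the loop $\Phi|_{|\lambda|=1}$ is close to $1$ in the
Banach algebra of absolutely convergent Fourier series. By the inverse function
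theorem, it has a unique Birkhoff factorisation $\Phi=gg_-$ with factors close
to $1$, where $g$ is holomorphic for $|\lambda|<1$ and
$g_-=1-\gamma\lambda^{-1}+\cdots$ is holomorphic for $|\lambda|>1$. The factors
depend analytically on $\Phi$ and are compatible with conjugation by constant
matrices. They are therefore smooth, single-valued and bounded, and they have
the stated limits. The formula $g=\Phi g_-^{-1}$ extends $g$ to all
$\lambda\in\C$. Now
\[
 g^{-1}dg+g^{-1}\omega g=g^{-1}\nabla_\lambda g-d=-(dg_-)g_-^{-1}.
\]
On the left, the $(0,1)$-part is regular at $\lambda=0$ and the $(1,0)$-part has
at most a simple pole. The right is $\lambda^{-1}d\gamma+O(\lambda^{-2})$ at
$\infty$. So both sides equal $\lambda^{-1}d\gamma$, and this has type $(1,0)$.
Undoing the division by $\lambda^p$ gives the formula for $d_\lambda$.
\end{proof}

\subsection{Residues}

\begin{definition}
Let $\mathcal E$ be the sheaf on $X\times\C$ of locally bounded sections of
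$V\otimes\C$ over $Y\times\C$ which are holomorphic in $\lambda$ and killed by
$\bar\partial+\lambda\bar\theta$. Set
$\Omega(V)=\mathcal E\otimes\Omega^\bullet_X(\log D)$. Let
$\Omega_0\subset\cA_0$ and $\Omega_{01}\subset\cA_{01}$ be its direct images on
$X$, from $X\times\C$ and from $X\times\C^\times$.
\end{definition}

By Proposition \ref{gauge} and Riemann's extension theorem, $g^{-1}$ identifies
$\Omega(V)$ over $U\times\C$ with the convergent series in the monomials
\begin{equation}\label{mono}
 z^mv\,\frac{dz_A}{z_A},\qquad m\in\R_{\ge0}^n,\quad A\subset\{1,\dots,n\},
\end{equation}
with coefficients holomorphic in $\lambda$. Here $v$ is a multivalued flat
section with $z^mv$ single-valued, and $m_i>0$ whenever $i\in A$ and $i>k$. The
\emph{poles} of the monomial are the $i\in A$ with $m_i=0$.

Let $\Res_I$ be the limit as $z_I\to0$ of the coefficient of $dz_I/z_I$. As in
\cite{Tim}, let $J_b\Omega(V)$ be the common kernel of the $\Res_I$ with
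$|I|=b+1$, for $b\ge0$, and put $J_{-1}=0$. Since $g$ has invertible limits,
$J_b$ consists of the series in monomials with at most $b$ poles.

\begin{proposition}\label{log}
$(\Omega(V),d_\lambda,J)$ is a filtered complex, monoidal in $V$ and natural for
maps of pairs. Moreover:
\begin{enumerate}
\item residues give an isomorphism
$\gr^J_b\Omega(V)\cong\nu_*J_0\Omega(V_b)[-b]$;
\item $J_0\Omega^p(V)$ is locally free, and the wedge product pairs it perfectly
with $J_0\Omega^{n-p}(V^\vee)$, with values in the pullback of $\Omega^n_X$;
\item $(\Omega_{01},J)\leftarrow(\Omega_{01},\tau)\to(\cA_{01},\tau)$ are
filtered quasi-isomorphisms, and on the $b$th cohomology sheaf,
$(\sqrt{-1}/\lambda)^b\Res$ commutes with $\sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
A pole of a product of monomials is a pole of one of the factors. The operator
$d$ creates no poles, and $d\gamma$ has none. Under a map of pairs, a factor
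$z_i^{m_i}dz_i/z_i$ with $m_i>0$ pulls back to a form without residues. This
gives the first assertion.

The monomials whose set of poles is $I$ correspond under $\Res_I$ to the
monomials on $D_I$ without poles, and $g$ and $\gamma$ restrict to their
analogues for $V_b$. This gives (1). For (2), let $v$ run through a basis of
eigenvectors of the monodromy. A basis of $J_0\Omega(V)$ is then given by
\eqref{mono} with $0<m_i\le1$ for $i\in A$ and $0\le m_i<1$ otherwise. Replacing
$m_i$ by $1-m_i$, $A$ by its complement and $v$ by its dual gives the dual
basis, up to sign.

For (3), use $\Phi$ in place of $g$, so that the differential becomes $d$.
Contraction with $\sum z_i\partial_{z_i}$, divided by $\sum m_i$, is a
$J$-filtered contracting homotopy on the monomials with $m\ne0$. There remain
the forms $v\,dz_A/z_A$ with $v$ invariant and $A\subset\{1,\dots,k\}$. These
have as many poles as their degree, and they give a basis of
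$H^*(U-D,V)\otimes O_{01}$. Finally, $dz_i/z_i$ is cohomologous to
$\sqrt{-1}\,d\arg z_i$, so for $d_\lambda$ the class of
$(\lambda/\sqrt{-1})\,dz_i/z_i$ is fixed by $\sigma$.
\end{proof}

\subsection{Purity}

\begin{definition}
Put $\cK_1=\Omega_{01}\times^h_{\cA_{01}}\cA_1$, and define a filtered complex
of triples by
\[
 (K(V),J):=\RG\bigl(X,\ (\Omega_0,J)\to(\Omega_{01},J)\leftarrow(\cK_1,\tau)
 \bigr).
\]
\end{definition}

This is the patching of \cite[\S5]{Sim2} and \cite[\S12]{Pri2}. By Proposition
\ref{log}(3), the maps $\cK_1\to\cA_1$ and $\cK_1\otimes\C\to\Omega_{01}$ are
quasi-isomorphisms.

\begin{proposition}\label{pure}
The triple $H^a(\gr^J_bK(V))$ is a sum of copies of $\cO(a+b)$.
\end{proposition}

\begin{proof}
The hypercohomology $\cN^a$ of $\gr^J_b\Omega(V)$ along $X$ is a coherent sheaf
on $\C$, by Grauert's theorem. By Cartan's Theorem B, the triple consists of the
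sections of $\cN^a$ over $\C$, the sections $H^{a-b}(X,R^bj_*\mathbb V)$ over
$\C^\times$, and the $\sigma$-invariant ones. Parts (1) and (3) of Proposition
\ref{log} identify it with $H^{a-b}(J_0K(V_b))\otimes\cO(2b)$. So we may assume
that $b=0$.

Give $Y$ a K\"ahler metric of Poincar\'e type; it is complete and of finite
volume \cite[\S3]{Zuc}. By the K\"ahler identities \cite[\S2]{Sim1}, the
Laplacian of $d_\lambda$ is $1+|\lambda|^2$ times that of $d_0$. So the space
$\cH^a$ of harmonic $L^2$ forms, and the orthogonal projection $\pi$ onto it, do
not depend on $\lambda$. We use two standard facts about complete manifolds
\cite[VIII.3]{Dem}. First, $\pi d_\lambda\alpha=0$ if $\alpha$ and
$d_\lambda\alpha$ are $L^2$. Second, if $\alpha$ is $L^2$ and closed, then
$\alpha-\pi\alpha$ is an $L^2$ limit of differentials of compactly supported
forms. The second implies that
\begin{equation}\label{pair}
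 \int_Y\alpha\wedge\alpha'=\int_Y\pi\alpha\wedge\pi\alpha'
\end{equation}
for closed $L^2$ forms $\alpha,\alpha'$ with values in $V$ and $V^\vee$.

Let $\mathbb H^a_\lambda(V)$ be the hypercohomology of $J_0\Omega(V)$ on
$X\times\{\lambda\}$. Compute it and $\cN^a$ by Dolbeault resolutions on $X$.
These consist of bounded forms, since $z^mdz/z$ has norm
$O(|z|^m\,|\log|z||)$ and $m>0$. So $\pi$ is defined on
$\mathbb H^a_\lambda(V)$, and it sends sections of $\cN^a$ to holomorphic
$\cH^a$-valued functions. By Proposition \ref{log}(2) and Serre duality, applied
term by term, integration pairs $\mathbb H^a_\lambda(V)$ perfectly with
$\mathbb H^{2n-a}_\lambda(V^\vee)$. Then \eqref{pair} shows that \emph{$\pi$ is
injective on $\mathbb H^a_\lambda(V)$}.

The fibre of $\cN^a$ at $\lambda$ injects into $\mathbb H^a_\lambda(V)$, while
$\pi$ kills torsion sections. Hence every $\cN^a$ is locally free, and so its
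fibres are the whole of the $\mathbb H^a_\lambda(V)$. Thus the triple is a
vector bundle on $P$, which we again call $\cN^a$.

Over $\C^\times$, the map $\pi$ commutes with $\sigma$. Indeed, the
$\alpha\in\cA_{01}$ with $\alpha$ and $d_\lambda\alpha$ locally bounded form a
$\sigma$-stable complex of fine sheaves on $X$. It contains $j_*\mathbb V$ and
the Dolbeault resolution, and $\pi$ factors through its cohomology. So $\pi$
glues with its conjugate to give an injection $\cN^a\to\cH^a\otimes\cO(a)$ over
$P(\C)$. By Liouville's theorem, every line bundle summand of $\cN^a$ has degree
at most $a$.

By \eqref{pair}, the Serre pairing also glues, to a perfect pairing
$\cN^a(V)\otimes\cN^{2n-a}(V^\vee)\to\cO(2n)$. The bound just proved, applied to
$V^\vee$, shows that the degrees are at least $a$.
\end{proof}

In the Hodge case, $V$ will be a polarisable variation of weight $0$. Let
$t\in S^1$ act on forms of total Hodge type $(p,q)$ by
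$(t\alpha)(\lambda)=t^p\alpha(t^{-1}\lambda)$. This commutes with $d_\lambda$
and $\sigma$, and preserves norms, hence also $\Omega(V)$ and $J$. Averaging
over the circle splits off each isotypic part of our sheaves as a filtered
direct summand. We then redefine $K(V)$ as the sum of the complexes $\RG$ of
these parts, and we likewise form $\Th$ one isotypic part at a time. Averaging
on Dolbeault complexes shows that this replaces the holomorphic sections of the
bundles in Proposition \ref{pure} by the $S^1$-finite ones, which are the
algebraic ones. So the proposition holds in the Hodge case too.

\begin{corollary}\label{mixed}
With the filtration
$W_wK^a=\{\alpha\in J_{w-a}K^a:d\alpha\in J_{w-a-1}K^{a+1}\}$, the complex
$K(V)$ is mixed. There is a natural monoidal quasi-isomorphism from $\gr^WK(V)$
to the complex of split objects
\[
 \cG(V)=\Bigl(\bigoplus_{a,b}H^a(X,R^bj_*V)[-a-b],\ d_2\Bigr),
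\]
in which $H^a(X,R^bj_*V)$ has weight $a+2b$ and $d_2$ is the Leray differential.
\end{corollary}

\begin{proof}
$W$ is the d\'ecalage of $J$, so the projection from $\gr^W_wK$ to
$(\bigoplus_aH^a(\gr^J_{w-a}K)[-a],d_1)$ is a quasi-isomorphism
\cite[1.3.3--1.3.4]{Del2}. The target is pure of weight $w$ by Proposition
\ref{pure}. Over $O_{01}$, the sum over $w$ is the Leray $E_2$ term of
$\mathbb V$, by Proposition \ref{log}(3). Its terms are free, and $\Phi$ shows
that $R^bj_*\mathbb V$ has free stalks and reduces to $R^bj_*V\otimes\C$ modulo
$\lambda-1$. So the fibre at $\lambda=1$ is the $E_2$ term of $V$.
\end{proof}

\section{MHS and MTS on relative Malcev homotopy types}\label{mainsn}

Let $(X_\bullet,D_\bullet)$ be a simplicial diagram of pairs as in Section
\ref{unitsn}, with $Y_\bullet=X_\bullet-D_\bullet$ connected and $y\in Y_0$.
Every complex variety has such a resolution, with each $X_p$ projective
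\cite[\S8]{Del3}. For a smooth quasi-projective variety the diagram can be taken
constant.

Let $\rho\colon\pi_1(|Y_\bullet|,y)\to R(\R)$ be a Zariski-dense homomorphism to
a reductive pro-algebraic group. An \emph{$R$-local system} is one given by a
finite-dimensional representation of $R$. We assume that every $R$-local system
is harmonic on $Y_0$, and hence on each $Y_p$. By Lemma \ref{exist}, this holds
in both settings of \cite{Pri2}:
\begin{itemize}
\item $X_0$ is projective, and the $R$-local systems are semisimple on $Y_0$
with unitary monodromy around the local components of $D_0$; or
\item $X_0$ is compact K\"ahler, and they extend to semisimple local systems on
$X_0$.
\end{itemize}
This suffices for the twistor case. In the Hodge case, we also assume that every
$R$-local system is a summand of one which underlies a polarisable variation of
Hodge structure on $Y_\bullet$. Such a variation is by definition compatible
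with the simplicial maps, as it must be for the Gysin algebra to carry a Hodge
structure.

\subsection{Homotopy types}

Let $\bO$ be the ind-local system of algebras given by the regular
representation $O(R)$. It has a coaction $\bO\to\bO\otimes O(R)$, and
$\bO_y=O(R)$. Functors on local systems are extended to ind-objects by colimits.

\begin{definition}
The \emph{relative Malcev homotopy type} \cite{Pri1} is the CDGA
$A=\Th\,A^\bullet(Y_\bullet,\bO)$ of smooth forms, with its $R$-action and its
augmentation $y^*\colon A\to O(R)$, taken up to quasi-isomorphism. The
\emph{Gysin algebra} is $\cG=\Th\,\cG(\bO|_{Y_\bullet})$, with the same
structures.
\end{definition}

\begin{lemma}\label{OVHS}
In the Hodge case, $\bO$ is canonically an algebra in ind-variations of weight
$0$, and the coaction is a morphism of variations.
\end{lemma}

\begin{proof}
The fibre $\bO_z$ is the ring of functions on the $R$-torsor $B_z$ of tensor
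isomorphisms $V_y\to V_z$, where $V$ ranges over $R$-local systems. Parallel
transports along paths are Zariski-dense in $B_z$. For $t\in S^1$, the
transports for $\nabla_t$ also lie in $B_z$, by Lemma \ref{funct}. If $V$ is a
variation and $c(t)$ acts on $V^{pq}$ by $t^p$, then
$\nabla_t=c(t)\,d\,c(t)^{-1}$. So $f\mapsto c_z(t)fc_y(t)^{-1}$ takes the
$d$-transport along a path to the $\nabla_t$-transport along it. By density,
this defines an algebraic $S^1$-action on $B_z$, independent of the chosen
variations and compatible with $B_z\times B_y\to B_z$. The matrix coefficient
maps $V^\vee\otimes V_y\to\bO$ are equivariant, and their images exhaust $\bO$.
\end{proof}

In both cases $O(R)$ is thus a Hopf algebra in $\ind(\cT)$, pure of weight $0$.

\begin{theorem}\label{main}
There is a CDGA $M$ in $\ind(\cT)$, of non-negative degrees and weights, with a
coaction of $O(R)$ and an augmentation to $O(R)$, which is natural in
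$(X_\bullet,D_\bullet,y,\rho)$ and has the following properties. All the maps
respect products, coactions and augmentations.
\begin{enumerate}
\item The real CDGA underlying $M$ is naturally quasi-isomorphic to $A$.
\item $\gr^WM$ is naturally quasi-isomorphic to $\cG$ through CDGAs of split
ind-objects, with $H^a(X_p,R^bj_*\bO)$ pure of weight $a+2b$.
\item There is a canonical equivariant filtered isomorphism
$\row_1^*M\cong\gr^WM\otimes O(\SL_2)$ which is the identity on $\gr^W$. In
particular,
\[
 A\otimes\cS\simeq M\otimes\cS\cong\gr^WM\otimes\cS\simeq\cG\otimes\cS,
\]
where the last two equivalences respect the weight filtration and the Hodge or
twistor filtration.
\item $M$ is recovered from $\gr^WM$ as $\ker(N+\beta)$, for a canonical
weight-lowering derivation $\beta\colon\gr^WM\to\gr^WM\otimes\R[x,y]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $V$ be an $R$-local system (with a variation of weight $0$, in the Hodge
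case), and put $K=\Th\,K(V|_{Y_\bullet})$. In degree $a$ we have
$W_{2a+3}K(V|_{Y_p})^a=K(V|_{Y_p})^a$ for all $p$, so $W$ is exhaustive on $K$.
Since $\Th$ is exact, Corollary \ref{mixed} gives a quasi-isomorphism from
$\gr^WK$ to $\Th\,\cG(V|_{Y_\bullet})$, formed in triples. The same complex
formed in split ind-objects maps to this quasi-isomorphically, as both compute
the total complex. Hence $K$ is mixed. Theorem \ref{strict} and Corollary
\ref{zigzag} now give
\[
 \gr^WM(K)\simeq\Th\,\cG(V|_{Y_\bullet})
\]
through complexes of split ind-objects.

Next, the projections $M(K)_1\to K_1'\to K_1$ and $\cK_1\to\cA_1$, followed by
evaluation at $\lambda=1$, give the first of the maps
\[
 M(K)|_{\lambda=1}\longrightarrow
 \Th\,\RG\bigl(X_\bullet,j_*\cA^\bullet_{Y_\bullet}(V)\bigr)
 \longleftarrow\Th\,A^\bullet(Y_\bullet,V),
\]
where $\cA^\bullet_Y(V)$ is the smooth de Rham complex. The second map is a
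quasi-isomorphism because the sheaves are fine. So is the first:
$H^*(M(K)_{01})=H^*(Y_\bullet,\mathbb V)$ is free, so its reduction modulo
$\lambda-1$ is $H^*(Y_\bullet,V\otimes\C)$.

Every functor and map so far is monoidal in $V$, natural in the pair, and
commutes with tensoring by constant objects of weight $0$. Evaluating on $\bO$
therefore gives CDGAs with coactions, and quasi-isomorphisms between them.

Let $B(Y_\bullet)$ be any CDGA in the two resulting chains. By naturality it
maps to the corresponding CDGA $B(y)$ of the point, which lies in non-negative
degrees and has cohomology $H^0B(y)=O(R)$. Replace it by the quasi-isomorphic
$B(Y_\bullet)\times^h_{B(y)}O(R)$. This makes both chains augmented, defines
$M$, and proves (1) and (2).

The product, differential, coaction and augmentation of $M$ are morphisms in
$\ind(\cT)$, so the natural tensor isomorphism of Proposition \ref{split}
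respects them. This gives (3). Then $\beta=\phi N\phi^{-1}-N$ is a difference of
derivations, and Lemma \ref{beta} gives (4).
\end{proof}

\begin{remark}
In \cite[Definitions 11.7 and 11.8]{Pri2}, a non-positively weighted MHS or MTS
on the homotopy type is an equivariant CDGA over $\mathbb A^1\times C^*$, with
its fibres over $(1,1)$ and $\{0\}\times C^*$ identified with $A$ and with a
split algebra. The Rees algebra $\bigoplus_{w\ge0}W_wM$, pulled back to $C^*$,
is such an object by (1) and (2). Part (3) is an $\SL_2$-splitting of it.
\end{remark}

\subsection{Homotopy groups}

We recall how homotopy groups are read off from an $R$-equivariant CDGA
$A\to O(R)$; see \cite[\S8]{Hai2}, \cite[\S7]{Nar} and \cite{Pri1}. The reduced
bar construction $\bar B(\R,A,O(R))$ is a differential graded Hopf algebra which
models the loop group, and it preserves quasi-isomorphisms. Let $\mathfrak m$ be
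the kernel of the counit on its cohomology. Then
\[
 O(\varpi_1(A))=H^0\bar B(\R,A,O(R)),\qquad
 \varpi_n(A)^\vee=(\mathfrak m/\mathfrak m^2)^{n-1}\quad(n\ge2).
\]
The coproduct and antipode give the Whitehead bracket and the action of
$\varpi_1$. The inclusion of tensors of length one is dual to the Hurewicz map.

\begin{corollary}\label{groups}
The Hopf algebra $O(\varpi_1(A))$ and the duals $\varpi_n(A)^\vee$ of the
relative Malcev homotopy groups, for $n\ge2$, carry natural ind-MTS, which are
ind-MHS in the Hodge case. There are canonical isomorphisms
\[
 O(\varpi_1(A))\otimes\cS\cong O(\varpi_1(\cG))\otimes\cS,\qquad
 \varpi_n(A)^\vee\otimes\cS\cong\varpi_n(\cG)^\vee\otimes\cS,
\]
respecting the weight filtration and the Hodge or twistor filtration. All of
this is compatible with the Hopf algebra structure, the action of $\varpi_1$,
Whitehead brackets and Hurewicz maps.
\end{corollary}

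\begin{proof}
The constructions above use only tensor products, sums, kernels and cokernels.
They can therefore be applied to $M$ inside $\ind(\cT)$, and they commute with
the exact tensor functors $|_{\lambda=1}$ and $\gr^W$. By Theorem \ref{main},
these two functors yield the invariants of $A$ and of $\cG$. Now apply
Proposition \ref{split}.
\end{proof}

For a compact K\"ahler manifold and $R=1$, we have $\cG=H^*(X,\R)$, and this is
the isomorphism displayed in the introduction of \cite{Pri2}.

\section{Variations of mixed Hodge and mixed twistor structures}\label{varsn}

Let $Y=X$ be a compact K\"ahler manifold. A variation of MTS is a smooth family
of MTS over $X$ with a flat filtered connection over the operator
$\lambda\partial+\bar\partial$, compatible with $\sigma$ \cite[\S3]{Sim2}. A
variation of MHS is an $S^1$-equivariant one. The connection below is the usual
one on a bar construction; compare \cite{HZ}.

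\begin{corollary}
As the basepoint varies, the structures of Corollary \ref{groups} form
ind-variations of MTS, and of MHS in the Hodge case.
\end{corollary}

\begin{proof}
Let $L$ be the triple of global sections of
$\cA(\bO)=(\cA_0\to\cA_{01}\leftarrow\cA_1)$, filtered by $W=\tau$. The diagram
$\Omega_0\to\Omega_{01}\leftarrow\mathbb V^\sigma$ maps quasi-isomorphically
both to $\cA(\bO)$ and to the diagram defining $K(\bO)$. So $L$ is joined to $M$
by filtered quasi-isomorphisms, compatibly with restriction to points. All
graded pieces in this chain are torsion-free, hence flat over our rings. The
Hopf algebra at a basepoint $z$ is therefore the cohomology of the bar complex
\[
 L_z=\Bigl(\bigoplus_{s\ge0}\bO_z\otimes L[1]^{\otimes s}\otimes\bO_z\Bigr)^R .
\]

Replace the $L$-bimodule $\bO_z\otimes\bO_z$ by the sheaf
$\cA(\bO\otimes\bO)$, with $W$ still coming from the factors $L$. We get a sheaf
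of CDGAs with differential $\sum_{i\ge0}\delta_i$, where $\delta_i$ raises the
form degree in the new factor by $i$. In form degree $0$, the
$\delta_0$-complex is the family of the $L_z$. As the differential squares to
zero, $\delta_1$ induces a flat, real, filtered connection on its cohomology
sheaves.

It remains to see that these sheaves are ind-bundles with fibres $H^*L_z$. Our
complex is a filtered union of subcomplexes involving finitely many $s$ and
finite rank subsystems of $\bO$. Consider one of these, or its part $W_w$. Its
$\delta_0$-complex is perfect, as one sees by filtering by $s$, and its fibres
over $X$ are mixed complexes. So the dimensions of its cohomology at
$(z,\lambda)$ do not depend on $\lambda$, by Lemma \ref{degen}. At $\lambda=1$
they do not depend on $z$, since by the Poincar\'e lemma the sections of the
whole subcomplex over a ball restrict quasi-isomorphically to each fibre. Hence
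the cohomology is locally free and commutes with passage to fibres.

The Hopf algebras thus form an ind-variation. The product and counit are
horizontal, so $\mathfrak m/\mathfrak m^2$ is one too. In the Hodge case, the
construction is $S^1$-equivariant.
\end{proof}

\end{document}
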